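\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Exact}{\operatorname{Exact}}

\begin{document}

\title[Sums of vectors with prescribed orders of approximation]{The sumset of two classes of vectors with prescribed orders of rational approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
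By a theorem of Erd\H{o}s, sums of two Liouville numbers exhaust the real line. Schleischitz showed that sums of two vectors in $\R^m$ with prescribed, sufficiently large irrationality exponents $\lambda\le\mu$ fill a set of full measure, and he bounded the Hausdorff dimension of its complement. We determine this sumset exactly, in every dimension and for all exponents. It consists of the vectors $\xi$ for which the number of solutions $s\le T$ of $\|s\xi\|\le s^{1-\lambda}$ has lower growth exponent at most $\lambda/\mu$. We deduce that three summands always give all of $\R^m$, and we decide when two summands give every irrational vector. We compute the Hausdorff dimension of the complement in a range that includes all $\lambda\ge2$, hence in all cases when $m=1$. Finally, two sets of exact approximation order have a sumset of full measure as soon as their Khintchine series converge, and this condition is sharp.
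\end{abstract}

\maketitle

{\footnotesize
{\em Keywords}: sumset, irrationality exponent, exact approximation, Hausdorff dimension\\
Math Subject Classification 2020: 11J13, 11J82, 11J83}

\section{Hausdorff dimension and lattice points}\label{tools}

We first fix notation and collect the classical facts that we use. An integer $m\ge1$ is fixed throughout, and
\[
\lambda_*=1+\frac1m.
\]
We write $|\cdot|$ for the maximum norm on $\R^m$, $\|\cdot\|$ for the distance to $\Z^m$, $\vol$ for Lebesgue measure and $\dim$ for Hausdorff dimension. A vector is irrational if it is not in $\Q^m$. A fraction $p/q$ with $p\in\Z^m$, $q\in\N$ is reduced if $(q,p)$ is a primitive vector. Constants implied by $\ll$ may depend on $m$ and on the exponents under consideration. Further dependencies are indicated by subscripts.

Lower bounds for dimensions will come from the following form of the energy method, see \cite[Chapter~4]{falconer}.

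\begin{proposition}\label{energy}
If $A\subseteq\R^m$ carries a finite non-zero Borel measure $\sigma$ with $(\sigma\times\sigma)\{(x,y):|x-y|\le r\}=O(r^\beta)$ as $r\to0$, then $\dim A\ge\beta$.
\end{proposition}

We need two counting results, from \cite{blich} and \cite{schmidt}. The height $H(V)\ge1$ of a rational subspace $V\subseteq\R^{m+1}$ is the covolume of $V\cap\Z^{m+1}$ in $V$.

\begin{theorem}[Blichfeldt]\label{blich}
Let $\Gamma$ be a lattice and $\mathcal C$ a symmetric convex body in $\R^n$. If $\Gamma\cap\mathcal C$ spans $\R^n$, then $\#(\Gamma\cap\mathcal C)\ll_n\vol(\mathcal C)/\det\Gamma$.
\end{theorem}

\begin{theorem}[Schmidt]\label{schmidt}
For $H\ge1$, there are $\ll H^{m+1}$ rational subspaces of $\R^{m+1}$ of height at most $H$.
\end{theorem}

\section{Sumsets of Liouville numbers and of vectors with large exponents}

The irrationality exponent $\omega(\xi)$ of an irrational $\xi\in\R^m$ is the supremum of all $\lambda$ such that $|\xi-p/q|\le q^{-\lambda}$ for infinitely many $p/q\in\Q^m$. Dirichlet's theorem gives $\omega(\xi)\ge\lambda_*$. Put
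\[
\W_\lambda=\{\xi\in\R^m\setminus\Q^m:\omega(\xi)=\lambda\},\qquad \lambda_*\le\lambda\le\infty.
\]
Almost every vector lies in $\W_{\lambda_*}$, and by Jarn\'ik \cite{jarnik}
\begin{equation}\label{jarnik}
\dim\{\xi:\omega(\xi)\ge\lambda\}=\frac{m+1}{\lambda},\qquad\lambda\ge\lambda_*.
\end{equation}

Erd\H{o}s \cite{erdos} proved $\W_\infty+\W_\infty=\R$ for $m=1$, both by a category argument and by distributing blocks of digits alternately to the two summands. For finite exponents the sets $\W_\lambda$ are meagre. Schleischitz developed the digit method and obtained the following result \cite[Theorems~3.4 and~3.7]{sch}.

\begin{theorem}[Schleischitz]\label{old}
There are numbers $(5+\sqrt{17})/2=\rho_1>\rho_2>\cdots$ with limit $(3+\sqrt5)/2$ such that $\rho_m<\lambda\le\mu$ implies
\[
\W_\lambda+\W_\mu\supseteq\W_{\lambda_*},\qquad
\dim\bigl((\W_\lambda+\W_\mu)^c\bigr)\le\frac{(m+1)(2\lambda-1)}{\lambda^2-\lambda}.
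\]
\end{theorem}

He extended the inclusion to sets of exact approximation order, for functions below $q^{-\rho_m-\epsilon}$. For $m=1$ he conjectured that the complement always has dimension $0$ \cite[Conjecture~2]{sch}, and asked whether three summands always give the whole line \cite[Problem~4]{sch}. Chalebgwa and Morris \cite{cm} had observed that four summands with exponents above $\rho_1$ do. In the opposite direction, it is noted in \cite{sch} that by a theorem of Petruska \cite{petruska}, strong Liouville numbers lie outside $\W_\lambda+\W_\infty$ when $\lambda<\infty$.

In \cite{sch} these sumsets served to bound dimensions of Cartesian products. Those dimensions have since been computed by Wang and Wu \cite{ww} for limsup sets, by Guo, Hussain, Li and Schleischitz \cite{ghls} for sets of exact order on the line, and by Hussain, Schleischitz and Ward \cite{hsw} for the sets $\W_\lambda$ in any dimension. The dimension of a product does not tell which vectors are sums. That question is our subject.

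\section{Sumsets for arbitrary irrationality exponents}

\subsection{Definitions}
The answer depends on the number of good approximations to $\xi$, where non-reduced fractions are counted as well.

\begin{definition}
For $\xi\in\R^m$ and $1<\lambda<\infty$ let
\[
N_\lambda(\xi,T)=1+\#\{1\le s\le T:\|s\xi\|\le s^{1-\lambda}\},\qquad
\kappa_\lambda(\xi)=\liminf_{T\to\infty}\frac{\log N_\lambda(\xi,T)}{\log T}.
\]
\end{definition}

Thus $0\le\kappa_\lambda(\xi)\le1$. We write $\E_{\lambda,\mu}=\R^m\setminus(\W_\lambda+\W_\mu)$. The next quantities describe the size of this set.

\begin{definition}
For $\lambda_*\le\lambda<\mu<\infty$ put $K=(\mu-\lambda)/\lambda^2$. Let $\RR$ be the set of $(\tau,\theta)\in(1,\infty)^2$ with
\[
\tau-1\le\theta\le K(\tau-\lambda)
\]
for which $\tau>2$ or $\theta\ge3$. With the convention $\sup\emptyset=0$, define
\[
D=\sup_{(\tau,\theta)\in\RR}\frac{\max\{2\theta-\tau,\ (m+1)\theta-m\tau\}}{\tau(\theta-1)},\qquad
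D'=(m+1)\Bigl(\frac2\lambda-\frac1\mu\Bigr)-m.
\]
\end{definition}

The set $\RR$ is non-empty, and $D$ is positive, precisely when $K>1$. On $\RR$ we have
\[
\tau>\tau_*:=\lambda+\frac1K=\Bigl(\frac1\lambda-\frac1\mu\Bigr)^{-1},
\]
and the quotient defining $D$ is at most $(m+1)/\tau$. Hence $D$ and $D'$ are both at most $(m+1)/\tau_*<m$. Taking $\tau$ close to $\lambda$ and $\theta$ large shows that $D\to(m+1)/\lambda$ as $\mu\to\infty$. Finally, $D'\le1$ is equivalent to $2-\lambda\le\lambda/\mu$, which always holds if $\lambda\ge2$.

\subsection{Main new results}\label{newr}
Our main theorem replaces the inclusion in Theorem~\ref{old} by an identity, valid for all exponents. We read $\lambda/\infty$ as $0$.

\begin{theorem}\label{main}
Let $m\ge1$ and $\lambda_*\le\lambda\le\mu\le\infty$, with $\lambda<\infty$. Then
\[
\W_\lambda+\W_\mu=\Bigl\{\xi\in\R^m:\ \kappa_\lambda(\xi)\le\frac\lambda\mu\Bigr\}.
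\]
\end{theorem}

In the omitted case $\lambda=\mu=\infty$ the sumset is $\R^m$, as for Liouville numbers. The last of the following consequences answers \cite[Problem~4]{sch}, in every dimension.

\begin{corollary}\label{three}
For all $\lambda_0,\lambda_1,\lambda_2\in[\lambda_*,\infty]$ we have
\[
\W_{\lambda_0}+\W_{\lambda_1}\supseteq\W_{\lambda_*},\qquad
\W_{\lambda_0}+\W_{\lambda_0}=\R^m,\qquad
\W_{\lambda_0}+\W_{\lambda_1}+\W_{\lambda_2}=\R^m.
\]
\end{corollary}

We turn to the second claim of Theorem~\ref{old}.

\begin{theorem}\label{dimthm}
Let $\lambda_*\le\lambda<\mu<\infty$. If $D'\le\max\{1,D\}$, then
\begin{equation}\label{formula}
\dim\E_{\lambda,\mu}=D.
\end{equation}
Otherwise
\begin{equation}\label{bounds}
\max\Bigl\{D,\ \Bigl\lceil\frac{1-\lambda/\mu}{\lambda-1}\Bigr\rceil-1\Bigr\}\le\dim\E_{\lambda,\mu}\le D'.
\end{equation}
Moreover, $\dim\E_{\lambda,\infty}=(m+1)/\lambda$.
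\end{theorem}

Formula \eqref{formula} applies whenever $\lambda\ge2$. So it covers the entire range of Theorem~\ref{old}, and all exponents if $m=1$. For example, the real numbers outside $\W_2+\W_{10}$ form a set of dimension $9/25$, the supremum being attained at $(\tau,\theta)=(10/3,8/3)$. For $\lambda_*<\lambda<2$ the formula applies when $\mu\le\lambda/(2-\lambda)$, and again for all large $\mu$, since $D'$ tends to a limit below $(m+1)/\lambda$.

We can also say exactly when no irrational vector is missed. Let
\[
\mu_0(\lambda)=\begin{cases}
\lambda/(2-\lambda),&\lambda\le(1+\sqrt5)/2,\\
\lambda^2+\lambda,&\lambda\ge(1+\sqrt5)/2.
\end{cases}
\]

\begin{corollary}\label{threshold}
Let $\lambda_*\le\lambda<\mu\le\infty$. If $\mu\le\mu_0(\lambda)$, then $\W_\lambda+\W_\mu=\R^m\setminus\Q^m$. If $\mu>\mu_0(\lambda)$, then $\dim\E_{\lambda,\mu}>0$.
\end{corollary}

This gives the precise range of validity of \cite[Conjecture~2]{sch} and of its analogue in $\R^m$. The first branch of $\mu_0$ occurs only for $m\ge2$. It comes from rational lines, and there the dimension jumps from $0$ to at least $1$. For instance, in the plane $\W_{3/2}+\W_3$ misses only the rational points, while $\W_{3/2}+\W_\mu$ misses an entire line for every $\mu>3$.

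In the case \eqref{bounds} we know the set $\E_{\lambda,\mu}$, but we only have bounds for its dimension.

\begin{problem}
For $m\ge2$ and $\lambda<2$, find $\dim\E_{\lambda,\mu}$ when $D'>\max\{1,D\}$.
\end{problem}

\subsection{Generalisations}\label{gener}
Our construction also allows much finer control of the summands.

\begin{definition}
For $\Phi:\N\to(0,\infty)$, let $\Exact(\Phi)$ be the set of $x\in\R^m$ for which $|x-p/q|\le C\Phi(q)$ has infinitely many reduced solutions $p/q$ when $C=1$, and finitely many for each $C\in(0,1)$.
\end{definition}

For the metric theory of these sets see Bugeaud \cite{bugeaud} and Bandi and de Saxc\'e \cite{bds}. No monotonicity is assumed in the first two parts below.

\begin{theorem}\label{exact}
Let $\Phi_0,\Phi_1:\N\to(0,\infty)$ and $\Sigma=\Exact(\Phi_0)+\Exact(\Phi_1)$.
\begin{enumerate}
\item[(i)] The set $\Sigma$ contains almost every vector provided that
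\begin{equation}\label{conv}
\sum_{q\ge1}(q\Phi_i(q))^m<\infty,\qquad i=0,1.
\end{equation}
\item[(ii)] Let $\lambda_*<\lambda\le\mu<\infty$. If $\Phi_i(q)\le q^{-\lambda}$ for $i=0,1$ and large $q$, then $\Sigma$ contains every irrational $\xi$ with $\omega(\xi)<\lambda$, so $\dim\Sigma^c\le(m+1)/\lambda$. If in addition $\Phi_i(q)\ge q^{-\mu}$ for $i=0,1$ and large $q$, then $\Sigma$ contains every $\xi$ with $\kappa_\lambda(\xi)<\lambda/\mu$.
\item[(iii)] If $q\Phi_0(q)$ is non-increasing and the series in \eqref{conv} diverges for $i=0$, then there is a function $\Phi_1$ with convergent series for which $\Sigma$ is a null set.
\end{enumerate}
\end{theorem}

Thus the decay condition of \cite[Theorem~3.6]{sch} can be relaxed to any exponent above $\lambda_*$, and for the full measure claim to Khintchine's convergence condition. By Theorem~\ref{dimthm}, the dimension bound in (ii) is attained for $\Phi_0(q)=q^{-\lambda}$ and $\Phi_1(q)=e^{-q}$.

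\section{Proofs of results in \S~\ref{newr}}

Let us describe the idea. If $x$ is close to $p/q$, then every good approximation to $\xi$ whose denominator is a multiple of $q$ yields a good approximation to $\xi-x$. When $\xi$ has many more than $q$ good approximations, the box principle produces such a multiple. When it has far fewer, we can choose a prime $q$ that divides none of their denominators. A first moment estimate then shows that there is no further obstruction.

As in \cite{erdos,sch}, the two summands receive their good approximations in turn. Placing points in thin shells around some rationals while avoiding all others is the usual approach to exact approximation, see \cite{bugeaud,ghls}. Measures on fractions with prime denominators were used by Kaufman \cite{kaufman}. In the proof of Theorem~\ref{dimthm}, the use of approximations at geometrically growing scales follows ideas from uniform approximation, as in Bugeaud and Liao \cite{bl}.

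\subsection{Counting solutions}
For $X,\delta>0$ put
\[
M(X,\delta)=M_\xi(X,\delta)=\#\{(s,r)\in\Z\times\Z^m:|s|\le X,\ |s\xi-r|\le\delta\},
\]
and let $M^*_\lambda(T)=\max_{1\le S\le T}M(S,S^{1-\lambda})$.

\begin{lemma}\label{doubling}
For $A,B\ge1$ we have $M(AX,B\delta)\ll AB^mM(X,\delta)$. Moreover
\begin{equation}\label{kappaM}
\kappa_\lambda(\xi)=\liminf_{T\to\infty}\frac{\log M^*_\lambda(T)}{\log T},
\end{equation}
and for $1<\sigma\le\lambda$,
\begin{equation}\label{lip}
\kappa_\lambda(\xi)\le\kappa_\sigma(\xi)\le\kappa_\lambda(\xi)+m(\lambda-\sigma).
\end{equation}
\end{lemma}

\begin{proof}
In the coordinates $(s,s\xi-r)$, cover the larger box by $\ll AB^m$ boxes with sides $X,\delta,\ldots,\delta$. Differences of points in one such box are counted by $M(X,\delta)$. This gives the first claim. Clearly $M^*_\lambda(T)\ll N_\lambda(\xi,T)$. Conversely, the number of solutions of $\|s\xi\|\le s^{1-\lambda}$ in $[S,2S)$ is at most $M(2S,S^{1-\lambda})$, so $N_\lambda(\xi,T)\ll M^*_\lambda(T)\log 2T$. This proves \eqref{kappaM}. Finally \eqref{lip} follows from $M^*_\lambda(T)\le M^*_\sigma(T)\ll T^{m(\lambda-\sigma)}M^*_\lambda(T)$.
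\end{proof}

Call a pair $(q,\rho)$, with $q$ prime and $0<\rho\le1$, \emph{$\sigma$-free} for $\xi$ if
\[
\|s\xi\|>s^{1-\sigma}\qquad\text{for all positive multiples $s$ of $q$ with } s\le\rho^{-1/\sigma}.
\]
This property persists when $\rho$ is increased.

\begin{lemma}\label{primes}
Let $\lambda,\mu'\in(1,\infty)$ and $\kappa_\lambda(\xi)<\lambda/\mu'$. Then there is $\sigma\in(1,\lambda)$ such that $(q,q^{-\mu'})$ is $\sigma$-free for infinitely many primes $q$.
\end{lemma}

\begin{proof}
By \eqref{lip} we can choose $\sigma\in(1,\lambda)$ with $\kappa_\sigma(\xi)<\sigma/\mu'$. So for some $\eta>0$ there are arbitrarily large $T$ with $N_\sigma(\xi,T)\le Q^{1-\eta}$, where $Q=T^{\sigma/\mu'}$. Each $s\le T$ has a bounded number of prime factors in $[Q/2,Q]$, and this interval contains $\gg Q/\log Q$ primes. Hence one of them, say $q$, divides no $s\le T$ with $\|s\xi\|\le s^{1-\sigma}$. As $q^{\mu'/\sigma}\le T$, we are done.
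\end{proof}

\subsection{Two first moment estimates}
Let $q$ be prime, $0<\rho\le1$ and $0<\epsilon<1$. Choose $p$ uniformly in $\{0,\ldots,q-1\}^m\setminus\{0\}$, and independently $z$ uniformly in the shell $(1-\epsilon)\rho<|z|<\rho$. Let $\nu=\nu_{q,\rho,\epsilon}$ be the distribution of
\[
x=\frac pq+z
\]
on $\T^m=\R^m/\Z^m$. It is absolutely continuous, and it tends weakly to Lebesgue measure as $q\to\infty$ and $\rho\to0$. We use two simple facts. If $q\nmid s$, then $sp$ lies in any given class of $(\Z/q\Z)^m$ with probability at most $2q^{-m}$. Further, the shell has volume at least $\epsilon(2\rho)^m$, so for $v\in\R^m$, $\delta\ge0$ and $s\ge S>0$,
\begin{equation}\label{shell}
\mathbb P(|v+sz|\le\delta)\le\epsilon^{-1}(\delta/\Delta)^m,\qquad\text{where }\Delta=\max\{\delta,S\rho\}.
\end{equation}

\begin{lemma}\label{self}
Let $s\in\N$ and $\delta\ge0$. The probability that $|sx-r|\le\delta$ for some $r\in\Z^m$ with $r/s\ne p/q$ is $\ll_\epsilon\delta^m$.
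\end{lemma}

\begin{proof}
Take $S=s$ in \eqref{shell}. The vector $v=sp/q-r$ is non-zero and satisfies $|v+sz|\le\delta$, hence $|v|\le2\Delta$. If $q\mid s$, then $v\in\Z^m$, which leaves $\ll\Delta^m$ possible vectors. If $q\nmid s$, there are $\ll(q\Delta)^m$ possible vectors in $q^{-1}\Z^m$, and each is congruent to $sp/q$ modulo $\Z^m$ with probability at most $2q^{-m}$. In both cases we conclude by \eqref{shell}.
\end{proof}

The corresponding estimate for the other summand is the core of the paper.

\begin{lemma}\label{key}
Let $\sigma>1$ and let $(q,\rho)$ be $\sigma$-free for $\xi$. Then for $S\ge1$ and $0<\delta\le1$,
\[
\sum_{S\le s<2S}\nu\{x:\|s(\xi-x)\|\le\delta\}\ll_\epsilon S\delta^m+(\delta S^{\sigma-1})^{m/\sigma}.
\]
\end{lemma}

\begin{proof}
With $\Delta$ as in \eqref{shell}, consider
\[
\Gamma=\{(s,s\xi-r):s\in q\Z,\ r\in\Z^m\},\qquad\mathcal C=[-S,S]\times[-\Delta,\Delta]^m.
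\]
The lattice $\Gamma$ has determinant $q$. Let $\ell$ be its first minimum with respect to $\mathcal C$, and let $L(A)$ be the number of its non-zero points in $A\mathcal C$. Then
\begin{equation}\label{LA}
L(A)\ll A^{m+1}S\Delta^m/q+(A/\ell)^m.
\end{equation}
Indeed, we may assume $A\ge\ell$. If the points span $\R^{m+1}$, we use Theorem~\ref{blich}. Otherwise they lie in a hyperplane, and they are $\ell$-separated in the norm with unit ball $\mathcal C$.

Suppose $S\le s<2S$ and $\|s(\xi-x)\|\le\delta$. If $q\nmid s$, there is $r\equiv sp\pmod q$ with $|s\xi-r/q-sz|\le\delta$. Then $|s\xi-r/q|\le3\Delta$, so $(qs,qs\xi-r)$ is counted by $L(3q)$. By \eqref{shell}, each such pair $(s,r)$ contributes $\ll_\epsilon q^{-m}(\delta/\Delta)^m$ to our sum. If $q\mid s$, there is $r$ with $|s\xi-r-sz|\le\delta$. Then $(s,s\xi-r)$ is counted by $L(3)$, and the pair contributes $\ll_\epsilon(\delta/\Delta)^m$. By \eqref{LA} the sum is therefore
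\[
\ll_\epsilon\Bigl(\frac\delta\Delta\Bigr)^m\bigl(q^{-m}L(3q)+L(3)\bigr)\ll S\delta^m+\Bigl(\frac{\delta}{\ell\Delta}\Bigr)^m.
\]

It remains to bound $\ell\Delta$ from below. Put $X=\ell S$ and $w=\Delta/S\in[\rho,1]$. We claim that $X\ge w^{-1/\sigma}$. This is clear if $X>\rho^{-1/\sigma}$. Otherwise, take a non-zero point of $\Gamma$ with $|s|\le X$ and $|s\xi-r|\le Xw$. If $s=0$, then $Xw\ge1$. If $s\neq0$, then $Xw>|s|^{1-\sigma}\ge X^{1-\sigma}$ because $(q,\rho)$ is $\sigma$-free. The claim follows in either case. Hence
\[
\ell\Delta=Xw\ge w^{1-1/\sigma}\ge(\delta/S)^{1-1/\sigma},
\]
that is, $\delta/(\ell\Delta)\le(\delta S^{\sigma-1})^{1/\sigma}$.
\end{proof}

Let $\Phi:\N\to[0,\infty)$. We call a sequence of pairs $(q,\rho)$, with $q$ prime, $q\to\infty$ and $q\rho\to0$, \emph{$\Phi$-admissible} for $\xi$ if for each $\epsilon\in\{1/2,1/3,\ldots\}$,
\begin{equation}\label{adm}
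\lim_{S\to\infty}\ \liminf_{(q,\rho)}\ \sum_{s\ge S}\nu_{q,\rho,\epsilon}\{x:\|s(\xi-x)\|\le s\Phi(s)\}=0.
\end{equation}
For $\Phi=0$ condition \eqref{adm} always holds.

\begin{lemma}\label{admlem}
Let $\lambda_*\le\lambda<\infty$, $1<\sigma<\lambda$, and $\Phi(s)\le s^{-\lambda}(\log3s)^{-2}$ for large $s$. Then any sequence of $\sigma$-free pairs with $q\to\infty$ and $q\rho\to0$ is $\Phi$-admissible.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{key} with $\delta=S^{1-\lambda}(\log3S)^{-2}$. For large $S$, the terms with $S\le s<2S$ contribute $\ll_\epsilon(\log3S)^{-2}+S^{-m(\lambda-\sigma)/\sigma}$, uniformly in $(q,\rho)$. The sum of these bounds over $S,2S,4S,\ldots$ tends to $0$ as $S\to\infty$.
\end{proof}

\subsection{Construction of the summands}

\begin{proposition}\label{construct}
Let $\xi\in\R^m$, and let $\Phi_0,\Phi_1:\N\to[0,\infty)$ satisfy \eqref{conv}. For each integer $k\ge2$, with $i\in\{0,1\}$ its residue modulo $2$, let $\mathcal Q_k$ be a $\Phi_{1-i}$-admissible sequence of pairs $(q,\rho)$ with $\rho\ge\Phi_i(q)$. Then $\xi=x_0+x_1$ with irrational $x_0,x_1$ such that:
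\begin{enumerate}
\item[(a)] for $C\in(0,1)$ and $i=0,1$, only finitely many reduced $r/s$ satisfy $|x_i-r/s|\le C\Phi_i(s)$;
\item[(b)] for each $k\ge2$, with residue $i$, there are $(q,\rho)\in\mathcal Q_k$ with $q\ge k$ and a reduced $p/q$ with $|x_i-p/q|<\rho$.
\end{enumerate}
Moreover, $x_0$ can be chosen in any given $\Z^m$-periodic $G_\delta$ set of full measure.
\end{proposition}

\begin{proof}
We work in $\T^m$ and write $x_0=x$, $x_1=\xi-x$. Let the given $G_\delta$ set be $\bigcap_{k\ge2}O_k$ with $O_k$ open. Let $B_s(C)$ be the closed set of $x$ such that $|x_i-r/s|\le C\Phi_i(s)$ for some $i$ and some reduced $r/s$. By \eqref{conv}, $\sum_s\vol B_s(1)<\infty$. We construct open sets $U_k$ and increasing integers $S_k$ with
\begin{equation}\label{viable}
\alpha_k:=\vol\Bigl(U_k\setminus\bigcup_{s\ge S_k}B_s(1)\Bigr)>0,
\end{equation}
starting from $U_2=\T^m$ and a large $S_2$.

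Suppose $U_k$ and $S_k$ are given. By the symmetry $x\mapsto\xi-x$ it is enough to describe the step for $i=0$. Put $\epsilon=1/k$, $C=1-\epsilon$ and $\nu=\nu_{q,\rho,\epsilon}$ for $(q,\rho)\in\mathcal Q_k$. A point $x=p/q+z$ satisfies $|x-p/q|>C\Phi_0(q)$, so the fraction $p/q$ itself does not place it in $B_q(C)$. Hence Lemma~\ref{self}, \eqref{conv} and \eqref{adm} give an $S>S_k$ such that
\[
\sum_{s\ge S}\nu(B_s(C))<\frac{\alpha_k}2
\]
for infinitely many pairs in $\mathcal Q_k$. The open set $U_k\setminus\bigcup_{S_k\le s<S}B_s(C)$ has volume at least $\alpha_k$. By weak convergence, its $\nu$-measure exceeds $\alpha_k/2$ for all large $q$. Fix a pair with both properties and with $q\ge k$, $q\rho<1/k$.

Let $Y$ be the set of $x\in U_k\cap O_k$ that lie in no $B_s(C)$ with $s\ge S_k$ and satisfy $|x-p/q|<\rho$ for some reduced $p/q$. Then $\nu(Y)>0$, and so $\vol Y>0$. Choose $S_{k+1}>S_k$ so large that $Y'=Y\setminus\bigcup_{s\ge S_{k+1}}B_s(1)$ has positive volume, and let $y\in Y'$ be a density point of $Y'$. The conditions
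\[
x\in U_k\cap O_k,\qquad|x-p/q|<\rho,\qquad x\notin B_s(1-1/k)\quad(S_k\le s<S_{k+1})
\]
are open and hold at $y$, for a suitable $p$. Let $U_{k+1}$ be an open ball around $y$ on whose closure they hold. Then \eqref{viable} holds for $k+1$.

By compactness there is a point $x\in\bigcap U_k$. It lies in all $O_k$ and satisfies (a) and (b). Each $x_i$ is irrational, since $q|x_i-p/q|\to0$ along a sequence of reduced fractions with $q\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\underline{Necessity}. Let $\xi=x+y$ with $x\in\W_\mu$, $y\in\W_\lambda$. Fix $\lambda'>\lambda$ and $1<\mu'<\mu$. There is $c\in(0,1]$ with $\|sy\|\ge cs^{1-\lambda'}$ for all $s\ge1$. Take $p/q$ with $|x-p/q|\le q^{-\mu'}$ and $q$ large, and put $T=(cq^{\mu'}/4)^{1/\lambda'}$. For $1\le S\le T$ let $\delta=cS^{1-\lambda'}/4$. We claim that $M_\xi(S/2,\delta)\le q$.

Otherwise two of the counted points have first coordinates that are congruent modulo $q$. These coordinates differ, as $\delta<1/2$. Their difference gives a multiple $s$ of $q$ with $0<s\le S$ and $\|s\xi\|\le2\delta$. Also $\|sx\|\le Sq^{-\mu'}\le\delta$. Thus $\|sy\|\le3\delta<cs^{1-\lambda'}$, a contradiction.

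By Lemma~\ref{doubling} we get $M^*_{\lambda'}(T)\ll_c q\ll_c T^{\lambda'/\mu'}$ for arbitrarily large $T$. So $\kappa_{\lambda'}(\xi)\le\lambda'/\mu'$. Let $\lambda'\to\lambda$ and $\mu'\to\mu$, and use \eqref{lip}.

\underline{Sufficiency}. Assume $\kappa_\lambda(\xi)\le\lambda/\mu$. Put $\lambda_0=\lambda$, $\lambda_1=\mu$ and
\[
\Phi_i(s)=s^{-\lambda_i}(\log3s)^{-2},
\]
read as $0$ if $\lambda_i=\infty$. For $k\equiv i\pmod2$ choose $\mu'_k\in(1,\lambda_i)$ tending to $\lambda_i$. We need a $\Phi_{1-i}$-admissible sequence $\mathcal Q_k$ of pairs $(q,q^{-\mu'_k})$. If $\lambda_{1-i}=\infty$, we take all primes. Otherwise
\[
\kappa_{\lambda_{1-i}}(\xi)\le\frac{\lambda_{1-i}}{\lambda_i}<\frac{\lambda_{1-i}}{\mu'_k},
\]
by assumption if $i=1$, and because $\kappa_\mu\le1$ if $i=0$. So Lemmas~\ref{primes} and~\ref{admlem} provide $\mathcal Q_k$. Proposition~\ref{construct} now gives $\xi=x_0+x_1$, where $\omega(x_i)\le\lambda_i$ by (a) and $\omega(x_i)\ge\lambda_i$ by (b). If $\lambda=\mu=\infty$, the same construction applies to every $\xi$.
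\end{proof}

\begin{proof}[Proof of Corollary~\ref{three}]
Let $\mathscr Z=\{\xi:\kappa_{\lambda_*}(\xi)=0\}$. By Theorem~\ref{main} and \eqref{lip}, this set lies in every sumset $\W_{\lambda_0}+\W_{\lambda_1}$. If $\xi\in\W_{\lambda_*}$, then $\kappa_\lambda(\xi)=0$ for all $\lambda>\lambda_*$, so $\xi\in\mathscr Z$ by \eqref{lip}. This gives the first claim. The second follows from $\kappa_\lambda\le1$.

Since $N_{\lambda_*}(\cdot,T)$ is upper semicontinuous,
\[
\mathscr Z=\bigcap_{k\ge2}\bigcup_{T\ge k}\{\xi:N_{\lambda_*}(\xi,T)<T^{1/k}\}
\]
is a periodic $G_\delta$ set, and it has full measure. Let $\zeta\in\R^m$. Run the above construction for $\xi=0$, with both exponents equal to $\lambda_0$. By the last claim of Proposition~\ref{construct} it yields $x_0\in\W_{\lambda_0}\cap(\zeta-\mathscr Z)$. Then $\zeta-x_0\in\mathscr Z\subseteq\W_{\lambda_1}+\W_{\lambda_2}$.
\end{proof}

\subsection{Upper bounds for the dimension}
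Write $y^+=\max\{y,0\}$.

\begin{lemma}\label{rank}
Let $X\ge1$ and $0<w\le1$, and suppose that the points counted by $M_\xi(X,Xw)$ span a space of dimension $d+1\ge1$. Then
\begin{equation}\label{ranka}
M_\xi(X,Xw)\ll X^{d+1}w^d.
\end{equation}
For each $\gamma\in(0,m)$ there is a set $Z_\gamma$, independent of $X$ and $w$, with $\dim Z_\gamma\le\gamma$ and
\begin{equation}\label{rankb}
M_\xi(X,Xw)\ll_\xi X^{d+1}w^{d+(\gamma-d)^+/(m+1)},\qquad\xi\notin Z_\gamma.
\end{equation}
\end{lemma}

\begin{proof}
By periodicity assume $\xi\in[0,1]^m$. Let $V$ be the span, let $\mathcal B$ be the set of $(u,y)\in V$ with $|u|\le X$ and $|u\xi-y|\le Xw$, and let $Y\le X$ be the larger of $Xw$ and $\max_{\mathcal B}|u|$. Then $\mathcal B$ is covered by $\ll Y/(Xw)$ balls of radius $Xw$, so its $(d+1)$-dimensional volume is $\ll Y(Xw)^d$. Theorem~\ref{blich} gives
\begin{equation}\label{height}
M_\xi(X,Xw)\ll Y(Xw)^d/H(V),
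\end{equation}
which implies \eqref{ranka}. By the definition of $Y$, the distance $\partial(\xi,V)$ from $(1,\xi)$ to $V$ is $\ll Xw/Y$.

For any rational $V$ of dimension $d+1$ with $0\le d<\gamma$, put $r_V=H(V)^{-(m+1)/(\gamma-d)}$. The set of $\xi\in[0,1]^m$ with $\partial(\xi,V)\le r_V$ is covered by $\ll r_V^{-d}$ balls of radius $r_V$. By Theorem~\ref{schmidt}, $\sum_Vr_V^{\gamma'-d}$ converges for all $\gamma'>\gamma$. Let $Z_\gamma$ consist of the $\xi$ with $\partial(\xi,V)\le r_V$ for infinitely many such $V$, or $\partial(\xi,V)=0$ for one of them. Then $\dim Z_\gamma\le\gamma$. For $\xi\notin Z_\gamma$ and $d<\gamma$, our span satisfies $H(V)\gg_\xi(Xw/Y)^{-(\gamma-d)/(m+1)}$. Inserting this in \eqref{height} and using $Y\le X$ gives \eqref{rankb}. For $d\ge\gamma$, \eqref{rankb} is just \eqref{ranka}.
\end{proof}

Distinct rational points give independent integer vectors. So by \eqref{ranka}, the number of rational points with denominator at most $X$ in a ball of radius $w\le1$ is
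\begin{equation}\label{local}
\ll1+X^2w+X^{m+1}w^m.
\end{equation}

\begin{proposition}\label{upper}
Let $\lambda_*\le\lambda<\mu<\infty$. If $D'\le1$, then $\dim\E_{\lambda,\mu}\le D$, and if in addition $K\le1$, then $\E_{\lambda,\mu}\subseteq\Q^m$. If $D'>1$, then $\dim\E_{\lambda,\mu}\le\max\{D,D'\}$.
\end{proposition}

\begin{proof}
If $D'\le1$, fix $\gamma>D$ and put $\E=\E_{\lambda,\mu}\setminus\Q^m$. If $D'>1$, fix $\gamma$ with $\max\{D,D'\}<\gamma<m$ and put $\E=\E_{\lambda,\mu}\setminus(\Q^m\cup Z_\gamma)$. It suffices to show that $\dim\E\le\gamma$, and that $\E$ is empty if $K\le1$. Let $\xi\in\E$.

\underline{Step 1: A chain of rational points}. If the points counted by $M(S,S^{1-\lambda})$ span a space of dimension $d+1\ge2$, then
\begin{equation}\label{norank}
M(S,S^{1-\lambda})\ll_\xi S^{\lambda/\mu}.
\end{equation}
Indeed, for $D'\le1$ the exponent of $S$ in \eqref{ranka} is at most $2-\lambda\le\lambda/\mu$. For $D'>1$ the exponent in \eqref{rankb} is at most
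\[
1-\frac{\gamma\lambda}{m+1}-d\Bigl(\frac\lambda{\lambda_*}-1\Bigr)\le2-\frac{(\gamma+m)\lambda}{m+1}<\frac\lambda\mu.
\]

By Theorem~\ref{main} we can fix $k$ with $\lambda/\mu<k<\kappa_\lambda(\xi)$. Write $1/k=1+\lambda K'$, so that $0<K'<K$. By \eqref{kappaM}, for each large $T$ there is $S\in[1,T]$ with $M(S,S^{1-\lambda})\ge3T^k$. By \eqref{norank} the counted points are the multiples $0,\pm(b,a),\ldots,\pm g(b,a)$ of a primitive vector, where $g\ge T^k$ and $b>0$. Thus $gb\le T$ and $|\xi-a/b|\le(gb)^{-\lambda}$. In terms of
\[
h=\log b,\qquad t=-\log(2|\xi-a/b|),
\]
this implies that $k\log T$ lies in the interval
\[
I(a/b)=\Bigl[\frac h{\lambda K'},\ \frac{t+\log2}\lambda-h\Bigr].
\]
So these intervals cover a half-line $[u_0,\infty)$. Only finitely many non-empty ones start below any given bound. Given $u_{j-1}$, choose among the intervals starting at or below $u_{j-1}$ one with the largest right endpoint. Call it $I(a_j/b_j)$ and call that endpoint $u_j$. The covering property gives $u_j>u_{j-1}$, and then maximality gives $b_{j+1}>b_j$. Hence the corresponding $h_j$ and $t_j$ increase to infinity. For large $j$,
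\[
h_{j+1}\le\lambda K'u_j\le K(t_j-\lambda h_j),\qquad
\frac1{b_jb_{j+1}}\le\Bigl|\frac{a_j}{b_j}-\frac{a_{j+1}}{b_{j+1}}\Bigr|\le e^{-t_j}.
\]
Put $\tau_j=t_j/h_j$ and $\theta_j=h_{j+1}/h_j$. After discarding finitely many terms we have $h_1\ge1$ and
\begin{equation}\label{chain}
\tau_j-1\le\theta_j\le K(\tau_j-\lambda),\qquad\theta_j>1.
\end{equation}
This forces $K>1$ and $\tau_j>\tau_*$.

\underline{Step 2: Counting the next point}. Let $M_j=M_\xi(b_{j+1},b_{j+1}e^{-t_j})$. The points counted here include $(b_j,a_j)$ and $(b_{j+1},a_{j+1})$, so Lemma~\ref{rank} applies with $d\ge1$. We claim that for large $j$
\begin{equation}\label{claim}
\log M_j\le\gamma\tau_j(h_{j+1}-h_j)+O_\xi(1),\qquad\theta_j\ge1+\eta,
\end{equation}
with $\eta>0$ independent of $\xi$.

Whenever $(\tau_j,\theta_j)\in\RR$, the first inequality follows from \eqref{ranka} and $\gamma>D$. If $\tau_*>2$, this applies to all $j$, and $\theta_j\ge\tau_*-1>1$. So assume $\tau_*\le2$. Since $D'>2(m+1)/\tau_*-m\ge1$, we may now use \eqref{rankb}. It says that $\log M_j\le h_j\phi_d(\tau_j,\theta_j)+O_\xi(1)$, where
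\[
\phi_d(\tau,\theta)=(d+1)\theta-d\tau-\frac{(\gamma-d)^+}{m+1}\,\tau.
\]
We show that
\begin{equation}\label{phi}
\phi_d(\tau,\theta)<\gamma\tau(\theta-1)
\end{equation}
for $1\le d\le m$, $\tau_*\le\tau\le2$ and $1\le\theta\le\min\{3,K(\tau-\lambda)\}$. This gives the first inequality in \eqref{claim} for the remaining $j$. It also gives the second for all large $j$, because $\phi_d(\tau_*,1)<0$ and
\[
0\le\frac{\log M_j}{h_j}\le\phi_d(\tau_*,1)+(m+1)(\theta_j-1)+o(1).
\]

As $\phi_d$ is piecewise linear in the real variable $d$, we need only check \eqref{phi} for $d=1,\gamma,m$. Note that $\gamma\tau>2(m+1)-m\tau\ge2$.

For $d=1$ this gives $\phi_1=2\theta-(\gamma+m)\tau/(m+1)<2(\theta-1)\le\gamma\tau(\theta-1)$.

For $d=\gamma$, \eqref{phi} is equivalent to $\gamma(\tau-1)>1$. This holds since $(2(m+1)/\tau-m)(\tau-1)$ is concave in $\tau$ and equals $1$ at $\tau=\lambda_*$ and $\tau=2$.

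For $d=m$, the case $\theta=1$ follows from $\tau>\lambda_*$. For $\theta>1$ put $A=m-(m+1)/\lambda\ge0$ and $B=(m+1)(1/\lambda-1/\tau)\ge(m+1)/\mu$. Then
\[
\frac{\phi_m(\tau,\theta)}{\tau(\theta-1)}=m-\frac\theta{\theta-1}(A+B).
\]
If $A\le B$, this is at most $m-\frac32(A+B)\le m-2A-B\le D'<\gamma$. If $A>B$, put $\tau'=\lambda+3(\tau-\lambda)/\theta$. Then $\tau\le\tau'<4$ and $(\tau',3)\in\RR$. Using $(\theta-3)^2\ge0$ we get
\[
\frac\theta{\theta-1}(A+B)\ge\frac32A+\frac{\theta+3}{2(\theta-1)}B
\ge\frac32\Bigl(A+\frac{3B}\theta\Bigr)\ge\frac32\Bigl(m-\frac{m+1}{\tau'}\Bigr)\ge m-D.
\]
So the quotient is at most $D<\gamma$. This proves \eqref{phi}, and hence \eqref{claim}.

\underline{Step 3: The covering}. For each $\xi\in\E$ fix a chain satisfying \eqref{chain} and \eqref{claim} for all $j\ge1$. By countable stability we may restrict to those $\xi$ with a given first point $a_1/b_1$. Note that $j\ll\log(2t_j)$. We have
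\[
\liminf_{j\to\infty}\frac1{t_j}\sum_{i<j}\tau_i(h_{i+1}-h_i)\le1.
\]
To see this, let $j$ run through the record values of $\tau_j$ if these are unbounded, and otherwise through a sequence along which $\tau_j$ tends to its upper limit. Fix $\gamma'>\gamma$. By \eqref{claim}, infinitely many $j$ satisfy
\[
M_1\cdots M_{j-1}\le e^{\gamma't_j}.
\]
To such a $j$ attach the pattern formed by the integer parts of $h_i,t_i$ for $i\le j$ and of $\log M_i$ for $i<j$. If $\lfloor t_j\rfloor=n$, the pattern has $O(\log n)$ entries of size $O(n)$. So there are $e^{o(n)}$ patterns.

Fix a pattern and the point $a_i/b_i$, and let $\xi$ be one vector realising both. Every possible next point has denominator at most $3b_{i+1}$ and lies within $4e^{-t_i}$ of $\xi$. By Lemma~\ref{doubling} there are $\ll M_i$ such points. Altogether at most $e^{\gamma'n+o(n)}$ points $a_j/b_j$ occur with $\lfloor t_j\rfloor=n$. Each $\xi$ under consideration is within $e^{-n}$ of one of them for infinitely many $n$. Hence $\dim\E\le\gamma'$, and we let $\gamma'\to\gamma$.
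\end{proof}

\subsection{Lower bounds for the dimension}

\begin{proposition}\label{lower}
For $\lambda_*\le\lambda<\mu<\infty$ we have $\dim\E_{\lambda,\mu}\ge D$.
\end{proposition}

\begin{proof}
We may assume $K>1$. Let $(\tau,\theta)\in\RR$. Moving it slightly in a direction $(1,c)$ with $1<c<K$, we may assume $\tau-1<\theta<K(\tau-\lambda)$ and $\theta\ne\tau$. Put $d=m$ if $\theta>\tau$. Put $d=1$ if $\theta<\tau$, in which case $\tau>2$. The quotient in the definition of $D$ is then the number $\beta$ given by
\begin{equation}\label{beta}
\tau\beta=\frac{(d+1)\theta-d\tau}{\theta-1}=d+1-\frac{d\tau-d-1}{\theta-1}\in(0,d+1).
\end{equation}
We show that $\dim\E_{\lambda,\mu}\ge\beta$, working in $\R^d\times\{0\}\subseteq\R^m$. Fix a small $\epsilon>0$ and a large $X_0$, and put $X_j=X_0^{\theta^j}$, $w_j=X_j^{-\tau}$.

\underline{Construction of a tree}. Each node of level $j$ will be a reduced point $a/b\in(0,1)^d$ with $X_j/2\le b\le X_j$. At level $0$ take $\lceil X_0^{\tau\beta}\rceil$ distinct points of $[1/3,2/3]^d$ with prime denominators. This is possible by \eqref{beta}. We claim that within $w_j/2$ of a node $a/b$ of level $j$ there are
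\[
\gg\frac{X_{j+1}^{d+1}w_j^d}{\log X_j}=\frac{(X_{j+1}/X_j)^{\tau\beta}}{\log X_j}
\]
reduced points $a'/b'$ with $X_{j+1}/2\le b'\le X_{j+1}$.

If $\theta>\tau$, then $X_{j+1}w_j$ is large, and each prime $b'$ gives $\gg(X_{j+1}w_j)^m$ points. In this case we use only prime denominators. If $\theta<\tau$, take a prime $g\le X_jX_{j+1}w_j/8$. This bound is a positive power of $X_j$. The solutions of $a'b-ab'=g$ form a progression with difference $(a,b)$, and $\gg X_{j+1}/X_j$ of them have $b'$ in the required range. They satisfy $|a'/b'-a/b|\le w_j/2$. Since $\gcd(a',b')$ divides $g$ and $\gcd(a,b)=1$, at least one of any two consecutive solutions is reduced. Summing over $g$ proves the claim.

Give each node of level $j$ exactly $\lceil(X_{j+1}/X_j)^{\tau\beta}(\log X_j)^{-2}\rceil$ of these points as children. Put the uniform probability measure on the set of infinite paths. If $X_0$ is large, every node of level $j\ge0$ has mass
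\[
\pi_j\le X_j^{-\tau\beta+\epsilon}.
\]

\underline{The limit points lie in $\E_{\lambda,\mu}$}. A path $(a_j/b_j)$ converges to some $\xi$ with $|\xi-a_j/b_j|\le w_j$. Put $G_j=X_j^{\tau/\lambda-1}$ and $K'=\theta/(\tau-\lambda)<K$. Every $s=gb_j$ with $1\le g\le G_j$ satisfies $\|s\xi\|\le sw_j\le s^{1-\lambda}$. For $G_{j-1}\le G\le G_j$ we have $b_j\le X_j=G_{j-1}^{\lambda K'}\le G^{\lambda K'}$, and so $N_\lambda(\xi,G^{1+\lambda K'})\ge G$. Thus $\kappa_\lambda(\xi)\ge1/(1+\lambda K')>\lambda/\mu$, and Theorem~\ref{main} applies.

\underline{Removing overlaps}. Call a node of level $j$ crowded if a different point occurring at that level lies within $2w_j$ of it. If neither of two distinct nodes of the same level has a crowded proper ancestor, then by induction they are distinct points. If $\tau>2$ there are no crowded nodes, as distinct points of level $j$ are at least $X_j^{-2}$ apart.

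If $\tau\le2$, then $\theta\ge3$, $d=m\ge2$, and all denominators are prime. The number of pairs of distinct points of $(0,1)^m$ with prime denominators at most $X$ and at distance at most $r$ is
\begin{equation}\label{pairs}
\ll X^{2m+2}r^m.
\end{equation}
Indeed, for given $b\ne b'$ the non-zero integer vector $ab'-a'b$ has norm at most $X^2r$ and determines the pair. For $b=b'$ there are at most $X^m$ choices of $a$ and $\ll(Xr)^m$ choices of $a'-a\neq0$. By \eqref{beta} and $\theta\ge3$,
\begin{equation}\label{gap}
\tau\beta>2m+2-m\tau.
\end{equation}
So for small $\epsilon$, the paths whose first crowded node has level $j$ have mass $\ll\pi_jX_j^{2m+2-m\tau}\le X_j^{-\epsilon}$.

In either case, the paths without crowded nodes have mass at least $1/2$ when $X_0$ is large. Restrict the measure to these paths, and let $\sigma$ be its image under the limit map.

\underline{The energy estimate}. Let $w_{j+1}\le r\le w_j$. Write $X=X_{j+1}$ and $r=X^{-u}$, so that $\tau/\theta\le u\le\tau$. Put $P(r)=(\sigma\times\sigma)\{|x-y|\le r\}$. If two limit points are within $r$, their nodes of level $j+1$ are within $3r$. So \eqref{local} gives
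\[
P(r)\ll\pi_{j+1}(1+X^2r+X^{m+1}r^m).
\]
Hence $P(r)\ll X^\epsilon r^\beta$ provided that
\begin{equation}\label{convex}
\max\{0,\ 2-u,\ m+1-mu\}\le\beta(\tau-u).
\end{equation}
The left side is convex in $u$, and equality holds at $u=\tau/\theta$. If $\tau>2$, equality also holds at $u=\tau$. So \eqref{convex} is then valid throughout.

Let $\tau\le2$. The terms $0$ and $m+1-mu$ still obey \eqref{convex} at both ends, hence throughout. By \eqref{gap}, $m\ge2$ and $\theta\ge3$,
\[
\tau\beta(\theta-2)\ge\bigl(2+2(2-\tau)\bigr)(\theta-2)\ge2(\theta-\tau).
\]
This says that $2-u\le\beta(\tau-u)$ at $u=2\tau/\theta$. So \eqref{convex} holds for $u\le2\tau/\theta$. For $u\ge2\tau/\theta$ we use \eqref{pairs} instead, together with the identity $(m-\beta)\tau/\theta=m+1-\tau\beta>0$. They give
\[
P(r)\ll\pi_{j+1}+\pi_{j+1}^2X^{2m+2}r^m\ll X^{2\epsilon}r^\beta.
\]

In all cases $P(r)\ll r^{\beta-2\epsilon\theta/\tau}$. We apply Proposition~\ref{energy} and let $\epsilon\to0$.
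\end{proof}

\begin{proof}[Proof of Theorem~\ref{dimthm}]
Propositions~\ref{upper} and~\ref{lower} give \eqref{formula}, and the bounds $D$ and $D'$ in \eqref{bounds}. Let $0\le d\le m$ be an integer and $\xi\in\R^d\times\{0\}$. The box principle gives $M(S,\delta)\gg S\delta^d$ for $\delta\le1$, so $\kappa_\lambda(\xi)\ge1-d(\lambda-1)$. By Theorem~\ref{main},
\begin{equation}\label{subspace}
\R^d\times\{0\}\subseteq\E_{\lambda,\mu}\qquad\text{if}\quad d<\frac{1-\lambda/\mu}{\lambda-1}.
\end{equation}
The last quotient is less than $m$, so this completes \eqref{bounds}.

The set $\E_{\lambda,\infty}=\{\xi:\kappa_\lambda(\xi)>0\}$ contains every $\E_{\lambda,\mu}$, and $D\to(m+1)/\lambda$ as $\mu\to\infty$. On the other hand, its irrational elements satisfy $\omega(\xi)\ge\lambda$. So \eqref{jarnik} gives the matching upper bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{threshold}]
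Rational vectors have $\kappa_\lambda=1>\lambda/\mu$, so they lie in $\E_{\lambda,\mu}$. By Theorem~\ref{dimthm} we may assume $\mu<\infty$. The inequality $\mu\le\mu_0(\lambda)$ holds precisely when both $K\le1$ and $D'\le1$. In this case Proposition~\ref{upper} gives $\E_{\lambda,\mu}=\Q^m$. If $K>1$, then $\dim\E_{\lambda,\mu}\ge D>0$. If $D'>1$, then \eqref{subspace} applies with $d=1$.
\end{proof}

\section{Proofs of generalisations in \S~\ref{gener}}

\begin{proof}[Proof of Theorem~\ref{exact}]
In (i) and (ii) condition \eqref{conv} holds. It suffices to find, for $i=0,1$, a sequence of pairs $(q,\Phi_i(q))$ that is $\Phi_{1-i}$-admissible for $\xi$. Indeed, we may take it as $\mathcal Q_k$ for all $k\equiv i\pmod2$. Then (a) and (b) of Proposition~\ref{construct} say that $x_i\in\Exact(\Phi_i)$.

(i) Take all large primes $q$, and note that $q\Phi_i(q)\to0$ by \eqref{conv}. For any probability measure $\nu$ on $\T^m$, Fubini's theorem gives
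\[
\int_{\T^m}\sum_{s\ge S}\nu\{x:\|s(\xi-x)\|\le s\Phi_{1-i}(s)\}\,d\xi\le\sum_{s\ge S}(2s\Phi_{1-i}(s))^m.
\]
By Fatou's lemma, the integral of the lower limit in \eqref{adm} obeys the same bound. This lower limit is non-increasing in $S$, and the bound tends to $0$. So for each $\epsilon$ and $i$, \eqref{adm} holds for almost all $\xi$. Only countably many values of $\epsilon$ are needed.

(ii) If $\omega(\xi)<\lambda$, fix $\sigma$ with $\omega(\xi)<\sigma<\lambda$. Then $(q,\Phi_i(q))$ is $\sigma$-free for all large primes $q$. If instead $\kappa_\lambda(\xi)<\lambda/\mu$ and $\Phi_i(q)\ge q^{-\mu}$, then Lemma~\ref{primes} gives $\sigma\in(1,\lambda)$ such that $(q,\Phi_i(q))$ is $\sigma$-free for infinitely many primes. In both cases we apply Lemma~\ref{admlem} with an exponent strictly between $\max\{\sigma,\lambda_*\}$ and $\lambda$. The dimension bound follows from \eqref{jarnik}.

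(iii) Let $F_n\subseteq\T^m$ be the set of $x$ with $|x-r/s|\ge\Phi_0(s)/2$ for all reduced $r/s$ with $s\ge n$. These compact sets increase with $n$, and their union contains $\Exact(\Phi_0)$ modulo $\Z^m$. By the divergence part of Khintchine's theorem \cite{khintchine}, almost every $x$ satisfies $\|sx\|<s\Phi_0(s)/2$ for infinitely many $s$. As $\Phi_0$ decreases to $0$, for irrational $x$ this yields infinitely many reduced solutions. Hence each $F_n$ is a null set.

Choose $0<\Phi_1(q)\le2^{-q}$ so small that the closed $\Phi_1(q)$-neighbourhood $F'_q$ of $F_q$ has volume at most $q^{-m-2}$. Modulo $\Z^m$, every element of $\Sigma$ lies in $F'_q+q^{-1}\Z^m$ for infinitely many $q$. This subset of $\T^m$ has volume at most $q^{-2}$. By the Borel--Cantelli lemma, $\Sigma$ is a null set.
\end{proof}

\end{document}
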